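\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\CHE}{\mathcal C_{\rm HE}}
\newcommand{\Zb}{\bar Z}
\newcommand{\e}{\varepsilon}
\newcommand{\vv}{\,|\,}
\newcommand{\zero}{\mathbf 0}
\setlist[enumerate]{label={\rm(\alph*)},itemsep=2pt}

\begin{document}

\title[Synchronization of KPZ]{Synchronization of the Kardar-Parisi-Zhang equation\\
by straightness and compactness}
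\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Busemann process, continuum polymer, KPZ equation, one force--one solution, synchronization}
\subjclass[2020]{60H15, 60K37, 37L55}

\begin{abstract}
We give a short proof of the theorem of Janjigian, Rassoul-Agha, and Sepp\"al\"ainen that the KPZ equation on the line synchronizes. On one event of probability one, for all slopes outside a countable random set, solutions started in the remote past converge to the Busemann function of their slope. We recover the whole Busemann process, the full basins of attraction, and the bounds at the exceptional slopes. The proof needs a single long-time estimate, which comes from Burkholder's inequality. The construction that follows it is deterministic and takes place on the original probability space. No integrable probability is used, and the invariance of Brownian motion enters only to identify the law of the limit.
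\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Kardar-Parisi-Zhang (KPZ) equation \cite{KPZ}
\begin{equation}\label{KPZ}
\partial_t h=\tfrac12\partial_{yy}h+\tfrac12(\partial_yh)^2+W
\end{equation}
describes an interface on the line that is forced by a space-time white noise $W$. Its Hopf-Cole solution is $h=\log Z$, where $Z$ solves the stochastic heat equation (SHE)
\begin{equation}\label{SHE}
\partial_tZ=\tfrac12\partial_{yy}Z+ZW .
\end{equation}
Up to a shift in height, Brownian motion with any drift $\lambda$ is invariant for \eqref{KPZ}. Janjigian, Rassoul-Agha, and Sepp\"al\"ainen \cite{JRS} proved that these invariant measures attract, in a pathwise sense. If data of slope $\lambda$ are placed at a time $r\to-\infty$, the increments of $h$ converge to a limit $b^\lambda$ that depends only on the noise and on $\lambda$. Almost surely, this happens for all $\lambda$ outside a countable random set. This statement is the quenched \emph{one force--one solution} (1F1S) principle, and our purpose is to give it a simpler proof.

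\subsection{Main contributions}
\begin{enumerate}[label={\rm(\roman*)}]
\item We prove the 1F1S principle of \cite{JRS} in full. It consists of the existence and properties of the Busemann process \cite[Theorem 3.1]{JRS} and the Busemann limits from narrow wedges and from functions \cite[Theorems 3.16 and 3.23]{JRS}. The proof occupies Sections \ref{sec:shape}--\ref{sec:sym}. We also obtain the structure of the set of exceptional slopes and total ergodicity.
\item The proof in \cite{JRS} takes Ces\`aro limits of stationary solutions on an extended probability space. It then establishes a shape theorem for the Green's function from integrable tail bounds, a second shape theorem for cocycles, and a Laplace principle that links the two. We replace all of this by Proposition \ref{pr:shape} and a compactness argument.
\item As by-products, not needed for (i), we recover the shape theorems (Remark \ref{rk:shape}) and the description of ergodic measures (Section \ref{sec:erg}).
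\end{enumerate}
We do not revisit the further results of \cite{JRS} on semi-infinite polymers, such as hyperbolicity.

\subsection{Earlier work on one force--one solution}
The subject begins with the periodic Burgers equation \cite{Sin,EKMS}. On the line, Bakhtin, Cator, and Khanin \cite{BCK} adapted Newman's straightness method \cite{New} to Poisson forcing. The work closest to ours in method is that of Bakhtin and Li \cite{BL} on the viscous equation with kicks at integer times. For each fixed slope, they pass from concentration to straightness, and then obtain uniqueness from monotonicity and shear invariance. We follow that outline. A recent preprint of Li \cite{Li} concerns Burgers equations in continuous time; we have not been able to compare its arguments with ours. For \eqref{KPZ} on the line, we know of no proof other than that of \cite{JRS}.

Other ideas are borrowed too. Concentration of the free energy by martingale differences in time is as in \cite{CSY}. The one-sided limits $b^{\lambda\pm}$ and the role of their jumps come from \cite{JR,JRS}. Lemma \ref{lm:mix} is the classical Martin boundary argument, and has zero-temperature counterparts in \cite{BBS,RS}. What we add is the passage to white noise in Proposition \ref{pr:shape}, and the treatment of all slopes and all initial data at once in Section \ref{sec:bus}.

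\subsection{The method}
By shear invariance, the law of the Green's function divided by the heat kernel does not depend on its two spatial arguments. So concentration shows that, over a time $T$, the noise changes polymer densities by factors of at most $e^{O(T^{2/3})}$. Polymers are therefore straight. It follows that normalized solutions with slope $\lambda$ are precompact, and that their limit points form a set $\cU_\lambda$ of eternal solutions. Total positivity orders these sets in $\lambda$, so all but countably many are singletons. This is synchronization.

\subsection{Notation and conventions}
Time-space points are written $p=(t,y)$, with $|p|=|t|+|y|$ and $\zero=(0,0)$. The heat kernel is $\rho(t,y)$, and $B$ is a two-sided standard Brownian motion. A function $f$ is identified with the measure $f(z)\,dz$. We say that $a$ is within a factor $A$ of $a'$ if $a'/A\le a\le Aa'$. Constants $c,C>0$ may change from line to line, and in pathwise arguments they may depend on the noise.

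\section{Solutions of SHE and KPZ}\label{sec:setting}

Let $\cF_{s:t}$ be the augmented $\sigma$-algebra of the noise on $[s,t]$. Let $\theta_t$ be the time shift of the noise, which is mixing. For $s<t$, let $Z(t,y\vv s,x)$ be the Green's function of \eqref{SHE}, and set
\[
\Zb(t,y\vv s,x)=\frac{Z(t,y\vv s,x)}{\rho(t-s,y-x)},\qquad Z(p\vv r,\nu)=\int Z(p\vv r,z)\,\nu(dz).
\]
The second expression is the solution with initial measure $\nu$ at time $r$. We use the following facts, all of which concern finite times and are also inputs to \cite{JRS}. The first four are from \cite{AJRS}: see Theorems 2.2, 2.6, 2.15, Proposition 2.3, and Corollary 3.10 there, numbered as they are quoted in \cite{JRS}.
\begin{enumerate}[label={\rm(Z\arabic*)}]
\item\label{Z1} $Z(t,\cdot\vv s,\cdot)$ is $\cF_{s:t}$-measurable. Almost surely, $Z$ is continuous and strictly positive, and $Z(t,y\vv r,x)=\int Z(t,y\vv s,z)Z(s,z\vv r,x)\,dz$ for all $r<s<t$ and all $x,y$.
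\item\label{Z2} Almost surely, $z\mapsto Z(t,y\vv r,z)/Z(t,x\vv r,z)$ is strictly increasing for all $r<t$ and $x<y$.
\item\label{Z3} For $\tau,\zeta,c\in\R$, the field $\Zb(t+\tau,y+\zeta+ct\vv s+\tau,x+\zeta+cs)$ has the same law as $\Zb$. When $\zeta=c=0$ it equals $\Zb\circ\theta_\tau$ almost surely.
\item\label{Z4} For each $T$ there is a $C$ such that $\E\sup(\Zb+1/\Zb)\le CL^C$ for all $L\ge1$, where the supremum is over $0\le s<t\le T$ and $|x|,|y|\le L$.
\item\label{Z5} (\cite{BG,FQ,GQ}) Let $f(z)=e^{B(z)+\lambda z}$, with $B$ independent of $W$. For $r<t$, the function $Z(t,\cdot\vv r,f)/Z(t,0\vv r,f)$ has the same law as $f$.
\end{enumerate}

An \emph{eternal solution} is a continuous $u:\R^2\to(0,\infty)$ such that
\begin{equation}\label{eternal}
u(t,y)=\int Z(t,y\vv r,z)\,u(r,z)\,dz\qquad\text{for all $r<t$ and $y$.}
\end{equation}
It is \emph{normalized} if $u(\zero)=1$.

Let $\CHE$ be the space of continuous $g:\R\to(0,\infty)$ such that $\int e^{-ay^2}g(y)\,dy<\infty$ for all $a>0$. Convergence in $\CHE$ means locally uniform convergence together with convergence of these integrals. Solutions started in $\CHE$ are continuous and remain in $\CHE$ \cite[Theorems 2.6 and 2.9]{AJRS}. Thus $t\mapsto Z(t,\cdot\vv0,g)/Z(t,0\vv0,g)$ is a Markov process on $\{g\in\CHE:g(0)=1\}$, which we call the \emph{normalized SHE}. Its logarithm is the KPZ equation modulo constants.

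\section{Main results}

\subsection{Busemann process}
\begin{theorem}\label{th:bus}
There is a process $b^{\lambda\sigma}(s,x,t,y)$, indexed by $\lambda,s,x,t,y\in\R$ and $\sigma\in\{-,+\}$, with the following properties.
\begin{enumerate}
\item It is a measurable function of $Z$. Its restriction to $s,t\le T$ is $\cF_{-\infty:T}$-measurable.
\item For each $\lambda$, $\PP(b^{\lambda-}=b^{\lambda+})=1$.
\item For each $t,\lambda,\sigma$, the process $b^{\lambda\sigma}(t,x,t,y)$ has the law of $B(y)-B(x)+\lambda(y-x)$.
\end{enumerate}
On one event of probability one, the following hold for all $\lambda$ and $\sigma$.
\begin{enumerate}[resume]
\item There is a normalized eternal solution $u^{\lambda\sigma}$ with $b^{\lambda\sigma}(q,p)=\log u^{\lambda\sigma}(p)-\log u^{\lambda\sigma}(q)$ for all $p,q\in\R^2$. In particular, $b^{\lambda\sigma}$ is a continuous additive cocycle.
\item $b^{\kappa+}(t,x,t,y)<b^{\lambda-}(t,x,t,y)\le b^{\lambda+}(t,x,t,y)$ for all $t$, $x<y$, and $\kappa<\lambda$.
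\item Locally uniformly, $b^{\mu\sigma}\to b^{\lambda-}$ as $\mu\nearrow\lambda$ and $b^{\mu\sigma}\to b^{\lambda+}$ as $\mu\searrow\lambda$.
\item $b^{\lambda\sigma}(t,0,t,y)=\lambda y+o(|t|+|y|)$ as $|t|+|y|\to\infty$.
\end{enumerate}
\end{theorem}

The set of exceptional slopes is $\Lambda=\{\lambda:b^{\lambda-}\ne b^{\lambda+}\}$. For $\lambda\notin\Lambda$ we omit the sign.

\begin{theorem}\label{th:La}
Almost surely, $\Lambda$ is at most countable, and $b^{\lambda-}(t,x,t,y)<b^{\lambda+}(t,x,t,y)$ for all $\lambda\in\Lambda$, all $t$, and all $x<y$. Either $\Lambda$ is almost surely empty or it is almost surely dense.
\end{theorem}

It was later shown in \cite{GRSS} that $\Lambda$ is dense.

\subsection{Busemann limits}
One condition, which does not involve the noise, covers all the initial data we consider.

\begin{definition}\label{def:slope}
Let $r_n\to-\infty$ and let $\nu_n$ be Borel measures on $\R$. Write $T=|r_n|$. Assume that $e^{-z^2/2T}\nu_n(dz)$ has finite positive mass for large $n$, and let $\hat\nu_n$ be the law of $z/T$ under its normalization. The sequence $(r_n,\nu_n)$ \emph{has slope $\lambda$} if
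\begin{equation}\label{slope}
\lim_{n\to\infty}\int_{|v-\lambda|>\delta}e^{T^{3/4}(1+v^2)}\,\hat\nu_n(dv)=0\qquad\text{for every }\delta>0 .
\end{equation}
\end{definition}

Narrow wedges $(r_n,\delta_{z_n})$ with $z_n/|r_n|\to\lambda$ clearly have slope $\lambda$.

The function-valued data in \cite[Definition 3.20]{JRS} form classes $\FF_\lambda$ of functions $f(r,z)>0$, which we recall. Here $T=|r|\to\infty$, and the errors are uniform in $z$. For $\lambda>0$, it is required that for some $\delta_0>0$, some $\mu>-\lambda$, and all $\delta>0$,
\begin{align*}
\log f(r,z)&\ge\lambda z-o(T) &&\text{if }|z/T-\lambda|\le\delta_0,\\
\log f(r,z)&\le\lambda z+o(T+|z|) &&\text{if $z\ge0$ and }|z/T-\lambda|\ge\delta,\\
\log f(r,z)&\le\mu z+o(T+|z|) &&\text{if }z\le0 .
\end{align*}
For $\lambda<0$, it is required that $f(r,-z)$ belong to $\FF_{-\lambda}$. For $\lambda=0$, it is required that $\log f(r,z)\le o(T+|z|)$ on $|z|\ge\delta T$ for all $\delta>0$, and that $\int_{-c}^cf(r,z)\,dz\ge e^{-o(T)}$ for some $c$. We take $f(r,\cdot)$ to be locally integrable, since the solution is otherwise infinite.

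For example, $\FF_\lambda$ contains every $f$ with $\log f(r,z)=\lambda z+o(T+|z|)$. This includes almost every path of $e^{B(z)+\lambda z}$ and, by Theorem \ref{th:bus}(g), the function $e^{b^{\lambda\sigma}(r,0,r,z)}$.

\begin{lemma}\label{lm:F}
If $f\in\FF_\lambda$ and $r_n\to-\infty$, then $(r_n,f(r_n,\cdot))$ has slope $\lambda$.
\end{lemma}

\begin{proof}
By symmetry, let $\lambda\ge0$. The lower bound on $f$ gives $\int e^{-z^2/2T}f\,dz\ge e^{\lambda^2T/2-o(T)}$. We have $\lambda v-v^2/2=\lambda^2/2-(v-\lambda)^2/2$ and, if $\lambda>0$, also $\sup_{v\le0}(\mu v-v^2/2)<\lambda^2/2$. So the upper bounds on $f$ give a $c>0$ such that, for large $T$ and $|v-\lambda|>\delta$,
\[
\log f(r_n,vT)-Tv^2/2\le\lambda^2T/2-cT(1+v^2).
\]
On that set, $\hat\nu_n$ therefore has density at most $e^{o(T)-cT(1+v^2)}$. This gives \eqref{slope}.
\end{proof}

The next theorem is the 1F1S principle. For $s<t$ define
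\[
H^{\lambda\pm}(s,x,t,y)=\int_x^\infty Z(t,y\vv s,w)e^{b^{\lambda\pm}(s,x,s,w)}dw+\int_{-\infty}^xZ(t,y\vv s,w)e^{b^{\lambda\mp}(s,x,s,w)}dw .
\]

\begin{theorem}\label{th:lim}
On one event of probability one, the following hold for every $\lambda\in\R$ and every sequence $(r_n,\nu_n)$ of slope $\lambda$. Put $u_n=Z(\cdot\vv r_n,\nu_n)/Z(\zero\vv r_n,\nu_n)$.
\begin{enumerate}
\item If $\lambda\notin\Lambda$, then
\[
\lim_{n\to\infty}\frac{Z(t,y\vv r_n,\nu_n)}{Z(s,x\vv r_n,\nu_n)}=e^{b^\lambda(s,x,t,y)}\qquad\text{locally uniformly on }\R^4 .
\]
Moreover, $u_n(t,\cdot)\to u^\lambda(t,\cdot)$ in $L^1(e^{-ay^2}dy)$ for all $t\in\R$ and $a>0$.
\item Let $\e,L>0$. Whether or not $\lambda\in\Lambda$, for all large $n$ and all $s,x,t,y\in[-L,L]$ with $s<t$,
\[
(1+\e)^{-1}H^{\lambda-}(s,x,t,y)\le\frac{Z(t,y\vv r_n,\nu_n)}{Z(s,x\vv r_n,\nu_n)}\le(1+\e)H^{\lambda+}(s,x,t,y).
\]
\end{enumerate}
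\end{theorem}

\begin{remark}
The sequence is arbitrary and may depend on the noise. So by Lemma \ref{lm:F}, the theorem holds for $f\in\FF_\lambda$ as $r\to-\infty$ through the reals. Likewise, there are $R<0$ and $\delta>0$ such that (b) holds for all narrow wedges $(r,\delta_z)$ with $r\le R$ and $|z/r+\lambda|<\delta$; otherwise we could select a sequence of slope $\lambda$ that violates it. These are \cite[Theorems 3.16 and 3.23]{JRS}, without the gap $t-s\ge\tau$ assumed there. For data in $\CHE$, part (a) gives convergence in $\CHE$, which is the pullback attraction of \cite[Theorems 3.35 and 3.38]{JRS}.
\end{remark}

\subsection{Uniqueness and ergodicity}
\begin{corollary}\label{cor:1f1s}\leavevmode
\begin{enumerate}
\item Almost surely, for every $\lambda\notin\Lambda$, $u^\lambda$ is the only normalized eternal solution $u$ such that $(r_n,u(r_n,\cdot))$ has slope $\lambda$ for some $r_n\to-\infty$.
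\item Fix $\lambda$. Up to null sets, $f_\lambda=u^\lambda(0,\cdot)$ is the only random $f\in\CHE$ such that $f(0)=1$, the sequence $(-n,f)$ has slope $\lambda$, and for each $t>0$, $Z(t,\cdot\vv0,f)$ is almost surely a multiple of $f\circ\theta_t$.
\item The law of $e^{B(y)+\lambda y}$ is ergodic for the normalized SHE under every nonzero time shift. The same holds for the law of $(f_{\lambda_1},\dots,f_{\lambda_k})$ when all components are driven by one noise.
\end{enumerate}
\end{corollary}

\begin{theorem}\label{th:erg}
Let $P$ be an ergodic invariant law of the normalized SHE. Then either $P$ is the law of $e^{B(y)+\lambda y}$ for some $\lambda\in\R$, or there is a $\lambda>0$ such that $\lim_{|y|\to\infty}|y|^{-1}\log g(y)=\lambda$ for $P$-almost every $g$.
\end{theorem}

This is \cite[Theorem 3.29(ii)]{JRS}. Dunlap and Sorensen \cite{DS} have since excluded the second alternative.

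\section{A shape estimate}\label{sec:shape}

\begin{proposition}\label{pr:shape}
There are a deterministic function $m(s,t)$ and an almost surely finite random constant $C$ such that, for all $s<t$ and all $x,y$,
\begin{equation}\label{shape}
\bigl|\log\Zb(t,y\vv s,x)-m(s,t)\bigr|\le CN^{2/3},\qquad\text{where }N=1+|s|+|t|+|x|+|y| .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. Short times.} For $t-s\le5$ take $m(s,t)=0$. Let $S_n$ be the supremum of $\Zb+1/\Zb$ over $t-s\le5$ and $N\le n$. By \ref{Z3} and \ref{Z4}, $\E S_n\le Cn^C$. So $\sum_nS_ne^{-n^{2/3}}<\infty$ almost surely, which gives \eqref{shape} in this range.

\smallskip
\emph{Step 2. Averages over unit squares.} For integers $k<l$ and $i,j$, let
\[
I_{k,l}(i,j)=\int_j^{j+1}\!\!\int_i^{i+1}\Zb(l,w\vv k,v)\,dv\,dw .
\]
By \ref{Z3}, this has the law of $I=I_{0,n}(0,0)$, where $n=l-k$. By \ref{Z1},
\[
I=\int\prod_{q=1}^nY_q(\mathbf x)\,\pi(d\mathbf x),\qquad Y_q(\mathbf x)=\Zb(q,x_q\vv q-1,x_{q-1}).
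\]
Here $\pi$ is the law, at integer times, of a Brownian bridge whose endpoints are independent and uniform on $[0,1]$. The fields $Y_1,\dots,Y_n$ are independent. By \ref{Z3} and \ref{Z4}, $\E[Y_q(\mathbf x)^{\pm1}]\le A$ for a constant $A$ that does not depend on $q$ or $\mathbf x$.

Let $I^{(q)}$ be the same integral with the factor $Y_q$ deleted. By Jensen's inequality, $I$ and $I^{(q)}$ have finite moments of order $\pm1$, so their logarithms are integrable. The ratio $I/I^{(q)}$ is the average of $Y_q$ against a probability measure that is independent of $Y_q$. By Jensen's inequality again, $\E[(I/I^{(q)})^{\pm1}]\le A$. Hence $\|\log(I/I^{(q)})\|_{L^{30}}\le C$.

Let $\E_q$ denote conditional expectation given $Y_1,\dots,Y_q$. Since $I^{(q)}$ does not involve $Y_q$,
\[
(\E_q-\E_{q-1})\log I=(\E_q-\E_{q-1})\log(I/I^{(q)}).
\]
These martingale differences are thus bounded in $L^{30}$. With $m_n=\E\log I$, the inequalities of Burkholder and Minkowski give $\|\log I-m_n\|_{L^{30}}\le C\sqrt n$. Writing $M=1+|k|+|l|+|i|+|j|$, we get
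\[
\E\sum_{k<l}\sum_{i,j}\Bigl(\frac{|\log I_{k,l}(i,j)-m_{l-k}|}{M^{2/3}}\Bigr)^{30}\le C\sum_{\mathbb Z^4}M^{-5}<\infty .
\]
So almost surely $|\log I_{k,l}(i,j)-m_{l-k}|\le CM^{2/3}$ for all $k<l$ and all $i,j$.

\smallskip
\emph{Step 3. Long times.} For $t-s>5$ let $k=\lceil s\rceil+1$, $l=\lfloor t\rfloor-1$, and $m(s,t)=m_{l-k}$. By \ref{Z1},
\begin{equation}\label{three}
\Zb(t,y\vv s,x)=\iint\Zb(t,y\vv l,w)\,\Zb(l,w\vv k,v)\,\Zb(k,v\vv s,x)\,\beta(v,w)\,dv\,dw,
\end{equation}
where $\beta$ is the joint density, at times $k$ and $l$, of the Brownian bridge from $(s,x)$ to $(t,y)$. Its mean $(\bar v,\bar w)$ has coordinates between $x$ and $y$. Also $\beta(\bar v+v,\bar w+w)$ is proportional to
\[
\exp\Bigl\{-\frac{v^2}{2(k-s)}-\frac{(w-v)^2}{2(l-k)}-\frac{w^2}{2(t-l)}\Bigr\}.
\]
Since $k-s$ and $t-l$ lie in $[1,2]$ and $l-k\ge1$, we have $ce^{-3d^2/2}\le\beta\le Ce^{-d^2/4}$ at distance $d$ from the mean, with absolute constants.

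Consider a unit lattice square at distance $d$ from the mean. By Step 1, the two outer factors $\Zb$ in \eqref{three} are $\exp O(N^{2/3}+d^{2/3})$ on this square. By Step 2, the integral of the middle factor over it is $\exp\{m(s,t)+O(N^{2/3}+d^{2/3})\}$. Keeping only the square that contains the mean gives the lower bound in \eqref{shape}. Summing over all squares gives the upper bound, because the sum of $e^{Cd^{2/3}-d^2/4}$ is bounded.
\end{proof}

Throughout Sections \ref{sec:str} and \ref{sec:bus} we fix a realization of $Z$ for which \ref{Z1}, \ref{Z2}, and \eqref{shape} hold. No further null sets are discarded there.

\section{Straightness}\label{sec:str}

Let $p=(t,y)$ and suppose $0<Z(p\vv r',\nu)<\infty$. Under the polymer measure $Q_p^{r',\nu}$, the positions $X_{r_0},\dots,X_{r_n}$ at times $t>r_0>\dots>r_n=r'$ have the law
\[
\frac{Z(p\vv r_0,z_0)}{Z(p\vv r',\nu)}\prod_{j=1}^nZ(r_{j-1},z_{j-1}\vv r_j,z_j)\,dz_0\cdots dz_{n-1}\,\nu(dz_n).
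\]
We need only these finite-dimensional laws. By \ref{Z1} they are consistent and Markov: given $X_s=z$ and positions at earlier times, the positions at later times have the law $Q_p^{s,\delta_z}$. For $r<0$ we write $V_r=X_r/|r|$.

\begin{lemma}\label{lm:str}
For each $K\ge1$ there is a $T_K<\infty$ such that, whenever $r\le-T_K$, $|p|\le|r|^{4/5}$, $r'\le2r$, and $|v|\le K$,
\[
Q_p^{r',\delta_{v|r'|}}\bigl\{|V_r-v|>|r|^{-1/8}\bigr\}\le|r|^{-1/8}.
\]
\end{lemma}

\begin{proof}
Write $T=|r|$ and take $T$ large.

\smallskip
\emph{Step 1. One scale.} Suppose that $2T\le|r'|\le4T$, and allow $|v|\le K+1$. Let $\bar w+G$ be the position at time $r$ of the Brownian bridge from $(r',v|r'|)$ to $p$, where $G$ is centered. Then
\[
|\bar w-vT|\le|y+vt|\le(K+1)T^{4/5}\qquad\text{and}\qquad EG^2\le t-r\le2T .
\]
The law of $X_r$ is the law of $\bar w+G$ reweighted by $\Zb(p\vv r,\bar w+G)\,\Zb(r,\bar w+G\vv r',v|r'|)$. By \eqref{shape}, this weight is a constant multiple of $e^{\xi(G)}$, where
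\[
|\xi(G)|\le C(T+|G|)^{2/3}\le CT^{2/3}+\frac{G^2}{16T}.
\]
Jensen's inequality gives $Ee^{\xi(G)}\ge e^{-CT^{2/3}}$. Since $Ee^{G^2/8T}\le\sqrt2$, we also have
\[
E\bigl[e^{\xi(G)};\,|G|>\tfrac12T^{6/7}\bigr]\le\sqrt2\,\exp\bigl\{CT^{2/3}-T^{5/7}/64\bigr\}.
\]
Now $5/7>2/3$ and $6/7>4/5$. Hence, for large $T$,
\begin{equation}\label{onestep}
Q_p^{r',\delta_{v|r'|}}\bigl\{|V_r-v|>T^{-1/7}\bigr\}\le T^{-1/7}.
\end{equation}

\emph{Step 2. Chaining.} For general $r'$, choose $n\ge1$ with $2^n\le r'/r<2^{n+1}$. Put $r_j=2^jr$ for $0\le j<n$, and $r_n=r'$. For large $T$,
\[
\sum_{j<n}|r_j|^{-1/7}\le11\,T^{-1/7}\le T^{-1/8}\le1 .
\]
Reveal $V_{r_{n-1}},\dots,V_{r_0}$ in this order, and call step $j$ bad if $|V_{r_j}-V_{r_{j+1}}|>|r_j|^{-1/7}$. If no step before step $j$ was bad, then $|V_{r_{j+1}}|\le K+1$. In that case the Markov property and \eqref{onestep} show that step $j$ is bad with conditional probability at most $|r_j|^{-1/7}$. So with probability at least $1-T^{-1/8}$ no step is bad, and then $|V_r-v|\le T^{-1/8}$.
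\end{proof}

\section{Construction of the Busemann process and Busemann limits}\label{sec:bus}

Call a sequence $(r_n,\nu_n)$ with $r_n\to-\infty$ \emph{$\lambda$-directed} if the following holds for every compact $D\subset\R^2$. For large $n$ we have $0<Z(p\vv r_n,\nu_n)<\infty$ on $D$, and
\[
\lim_{n\to\infty}\,\sup_{p\in D}Q_p^{r_n,\nu_n}\{|V_{r_n}-\lambda|>\delta\}=0\qquad\text{for every }\delta>0 .
\]

\begin{lemma}\label{lm:dir}
A sequence of slope $\lambda$ is $\lambda$-directed.
\end{lemma}

\begin{proof}
Let $T=|r_n|$, $z=vT$, and $p\in D$. By \eqref{shape}, $Z(p\vv r_n,z)$ equals $e^{-z^2/2T+\xi(v)}$ times a factor free of $z$, where $|\xi(v)|\le CT^{2/3}(1+v^2)$. So the law of $V_{r_n}$ is proportional to $e^{\xi(v)}\hat\nu_n(dv)$. By \eqref{slope}, for large $n$ this measure gives mass $\exp O(T^{2/3})$ to $\{|v-\lambda|\le\delta\}$, and mass at most $\exp\{CT^{2/3}-T^{3/4}\}$ to the complement.
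\end{proof}

Let $\cU_\lambda$ be the set of all locally uniform limits of the normalized solutions
\[
u_n=Z(\cdot\vv r_n,\nu_n)/Z(\zero\vv r_n,\nu_n)
\]
along $\lambda$-directed sequences. Put $\e_r=2|r|^{-1/8}$ and $J_r(\lambda)=\{z:|z/|r|-\lambda|\le\e_r\}$. We enlarge $T_K$ so that $\e_r\le1/2$ for $r\le-T_K$.

\begin{proposition}\label{pr:cpt}\leavevmode
\begin{enumerate}
\item For every $\lambda$-directed sequence, a subsequence of $u_n$ converges locally uniformly. In particular, $\cU_\lambda\neq\varnothing$.
\item Every $u\in\cU_\lambda$ is a normalized eternal solution. If $|\lambda|\le K-1$, $r\le-T_K$, and $|p|\le|r|^{4/5}$, then
\begin{equation}\label{window}
(1-\e_r)\,u(p)\le\int_{J_r(\lambda)}Z(p\vv r,z)\,u(r,z)\,dz\le u(p).
\end{equation}
\item If $\lambda_n\to\lambda$ and $u_n\in\cU_{\lambda_n}$, then a subsequence of $u_n$ converges locally uniformly to an element of $\cU_\lambda$.
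\end{enumerate}
\end{proposition}

We will use \eqref{window} in the following form. If it holds at both $p$ and $q$, then
\begin{equation}\label{avg}
\frac{u(p)}{u(q)}\ \text{ is within a factor }(1-\e_r)^{-1}\text{ of }\ \int_{J_r(\lambda)}\frac{Z(p\vv r,z)}{Z(q\vv r,z)}\,\pi_q(dz),
\end{equation}
where $\pi_q$ is the probability measure on $J_r(\lambda)$ proportional to $Z(q\vv r,z)u(r,z)\,dz$.

\begin{proof}[Proof of Proposition \ref{pr:cpt}]
Fix $K\ge|\lambda|+1$ and $r\le-T_K$, and let $D_r=\{p:|p|\le|r|^{4/5}\}$. Condition on $X_{r_n}$ and apply Lemma \ref{lm:str} on the event $|V_{r_n}-\lambda|\le|r|^{-1/8}$. This gives
\[
\sup_{p\in D_r}Q_p^{r_n,\nu_n}\{X_r\notin J_r(\lambda)\}\le|r|^{-1/8}+o(1)\qquad\text{as }n\to\infty .
\]
The density of $X_r$ is $Z(p\vv r,z)u_n(r,z)/u_n(p)$. So for large $n$, $u_n$ satisfies \eqref{window} on $D_r$.

Part (a). Apply \eqref{avg} with $q=\zero$. On $D_r$, the function $u_n$ is eventually within a factor $(1-\e_r)^{-1}$ of an average of the functions $Z(\cdot\vv r,z)/Z(\zero\vv r,z)$, $z\in J_r(\lambda)$. Since $D_r\times J_r(\lambda)$ is compact, these averages are equicontinuous and bounded away from $0$ and $\infty$. As $r\to-\infty$, $D_r$ exhausts the plane and $\e_r\to0$. By the Arzel\`a-Ascoli theorem and a diagonal argument, a subsequence of $u_n$ converges locally uniformly to a continuous, strictly positive function.

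Part (b). Let $u_n\to u$. The inequalities \eqref{window} pass to the limit because $J_r(\lambda)$ is compact. For $s<t$ put $g_s(p)=\int Z(p\vv s,z)u(s,z)\,dz$. By Fatou's lemma, $g_s(p)\le u(p)$. Hence, for $r<s$, \ref{Z1} gives
\[
g_r(p)=\int Z(p\vv s,w)\,g_r(s,w)\,dw\le g_s(p)\le u(p).
\]
By \eqref{window}, $g_r(p)\to u(p)$ as $r\to-\infty$. So $g_s(p)=u(p)$, which is \eqref{eternal}.

Part (c). By \eqref{window}, the sequence $(-n,u_n(-n,\cdot))$ is $\lambda$-directed. By \eqref{eternal}, its normalized solutions are the $u_n$ themselves. Apply (a).
\end{proof}

For normalized eternal solutions, write $u\preceq u'$ if $u'(t,\cdot)/u(t,\cdot)$ is nondecreasing for every $t$. This relation is preserved under pointwise limits.

\begin{lemma}\label{lm:order}\leavevmode
\begin{enumerate}
\item If $\kappa<\mu$, $u\in\cU_\kappa$, and $u'\in\cU_\mu$, then $u\preceq u'$ and $u\ne u'$.
\item If $u\preceq u'$ and $u\ne u'$, then $u'(t,\cdot)/u(t,\cdot)$ is strictly increasing for every $t$. In particular, $\preceq$ is antisymmetric.
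\end{enumerate}
\end{lemma}

\begin{proof}
Part (a). For very negative $r$, the interval $J_r(\kappa)$ lies strictly to the left of $J_r(\mu)$. So $u\ne u'$ by \eqref{window}. For $x<y$, \eqref{avg} and \ref{Z2} give
\[
\frac{u(t,y)}{u(t,x)}\le(1-\e_r)^{-2}\,\frac{u'(t,y)}{u'(t,x)} .
\]
Let $r\to-\infty$.

Part (b). If $u'/u$ is constant on one time line, then by \eqref{eternal} it equals that constant at all later times. As $u\ne u'$ and both are normalized, there is an $r<t$ at which $u'(r,\cdot)/u(r,\cdot)$ is not constant. Let $x<y$. By \eqref{eternal},
\[
\begin{vmatrix}u(t,x)&u(t,y)\\u'(t,x)&u'(t,y)\end{vmatrix}
=\iint_{w<z}\begin{vmatrix}Z(t,x\vv r,w)&Z(t,y\vv r,w)\\Z(t,x\vv r,z)&Z(t,y\vv r,z)\end{vmatrix}\,
\begin{vmatrix}u(r,w)&u(r,z)\\u'(r,w)&u'(r,z)\end{vmatrix}\,dw\,dz .
\]
The first determinant in the integral is positive by \ref{Z2}. The second is continuous, nonnegative, and not identically zero. So the left side is positive.
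\end{proof}

We can now define the Busemann process. Take $\mu_n\to\lambda$ with $\mu_n>\lambda$, and any $u_n\in\cU_{\mu_n}$. By Proposition \ref{pr:cpt}(c), this sequence is precompact and its limit points lie in $\cU_\lambda$. Let $u$ and $u'$ be limit points of two such sequences. By Lemma \ref{lm:order}(a), $u'\preceq u_n$ for every $n$, so $u'\preceq u$. By symmetry, $u=u'$. Hence all such sequences converge locally uniformly to one element of $\cU_\lambda$, which we call $u^{\lambda+}$. Define $u^{\lambda-}\in\cU_\lambda$ in the same way from the left. By Lemma \ref{lm:order}(a),
\begin{equation}\label{sandwich}
u^{\lambda-}\preceq u\preceq u^{\lambda+}\qquad\text{for all }u\in\cU_\lambda .
\end{equation}
Set $b^{\lambda\sigma}(q,p)=\log u^{\lambda\sigma}(p)-\log u^{\lambda\sigma}(q)$.

Parts (d)--(f) of Theorem \ref{th:bus} hold by this construction and Lemma \ref{lm:order}. Lemma \ref{lm:order}(b) also gives the strict inequality in Theorem \ref{th:La}. In particular, $\Lambda$ is the set of jumps of the increasing function $\lambda\mapsto b^{\lambda+}(0,0,0,1)$, so it is at most countable. By \eqref{sandwich}, $\cU_\lambda=\{u^\lambda\}$ for $\lambda\notin\Lambda$.

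\begin{proof}[Proof of Theorem \ref{th:lim}]
By Lemma \ref{lm:dir} and Proposition \ref{pr:cpt}, every subsequence of $u_n$ has a further subsequence that converges locally uniformly to some $u\in\cU_\lambda$.

Part (a). Here $u=u^\lambda$, so the whole sequence converges. For the second claim, let $t'=t+1/a$. The functions $Z(t',0\vv t,\cdot)\,u_n(t,\cdot)$ converge pointwise, and their integrals $u_n(t',0)$ converge to the integral $u^\lambda(t',0)$ of the limit. By Scheff\'e's lemma they converge in $L^1$. Finally, $e^{-ay^2}\le CZ(t',0\vv t,y)$ by \eqref{shape}.

Part (b). For $u\in\cU_\lambda$ we have
\[
\frac{u(t,y)}{u(s,x)}=\int Z(t,y\vv s,w)\,\frac{u(s,w)}{u(s,x)}\,dw ,
\]
which lies between $H^{\lambda-}$ and $H^{\lambda+}$ by \eqref{sandwich}. If the claim failed along a subsequence, a locally uniformly convergent further subsequence would contradict this.
\end{proof}

\begin{lemma}\label{lm:growth}
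Fix $K$ and let $r=-L^{5/4}$. As $L\to\infty$, uniformly over $|\lambda|\le K$, $u\in\cU_\lambda$, and $|t|+|y|\le L$,
\[
\log u(t,y)=m(r,t)-m(r,0)+\lambda y+\tfrac12\lambda^2t+o(L).
\]
\end{lemma}

\begin{proof}
Let $T=|r|$ and $z=vT\in J_r(\lambda)$, so that $v=\lambda+o(1)$. By \eqref{shape},
\[
\log\frac{Z(t,y\vv r,z)}{Z(\zero\vv r,z)}=m(r,t)-m(r,0)+\frac T{T+t}\Bigl(vy+\frac{v^2t}2-\frac{y^2}{2T}\Bigr)+O(T^{2/3}).
\]
Both $T^{2/3}$ and $L^2/T$ are $o(L)$. Apply \eqref{avg} with $q=\zero$.
\end{proof}

Subtracting the case $y=0$, with $L=|t|+|y|$, proves Theorem \ref{th:bus}(g).

\section{Symmetries and law of the Busemann process}\label{sec:sym}

\begin{proof}[Proof of Theorem \ref{th:bus}{\rm(a)--(c)}]
We claim that
\begin{equation}\label{formula}
b^{\lambda\pm}(q,p)=\lim_{j\to\infty}\,\limsup_{n\to\infty}\,\log\frac{Z(p\vv{-n},(\lambda\pm1/j)n)}{Z(q\vv{-n},(\lambda\pm1/j)n)} .
\end{equation}
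Indeed, the $\limsup$ equals $\log u(p)-\log u(q)$ for some $u\in\cU_{\lambda\pm1/j}$, and these $u$ converge to $u^{\lambda\pm}$. The same argument applies to any sequences of narrow wedges with slopes $\lambda\pm1/j$. Formula \eqref{formula} proves (a), and shows that the process is jointly measurable in $\lambda$ and the noise.

Let $Z'$ be $\rho$ times the field in \ref{Z3}, that is,
\[
Z'(t,y\vv s,x)=e^{c(y-x)+c^2(t-s)/2}\,Z(t+\tau,y+\zeta+ct\vv s+\tau,x+\zeta+cs).
\]
Narrow wedges of slope $\mu$ for $Z'$ correspond to narrow wedges of slope $\mu-c$ for $Z$. So by \eqref{formula}, the Busemann process of $Z'$ is almost surely
\begin{equation}\label{cov}
b^{(\lambda-c)\sigma}(s+\tau,x+\zeta+cs,t+\tau,y+\zeta+ct)+c(y-x)+\tfrac12c^2(t-s).
\end{equation}
Its exceptional set is $\Lambda+c$, which therefore has the same law as $\Lambda$. Hence $\PP(\lambda\in\Lambda)$ does not depend on $\lambda$. Since $\Lambda$ is countable, $\int\PP(\lambda\in\Lambda)\,d\lambda=0$ by Fubini's theorem. This proves (b).

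For (c), let $f(z)=e^{B(z)+\lambda z}$ with $B$ independent of $W$. Almost surely $f\in\FF_\lambda$ and $\lambda\notin\Lambda$. By Theorem \ref{th:lim}, $Z(t,\cdot\vv{-n},f)/Z(t,0\vv{-n},f)$ converges almost surely to $e^{b^\lambda(t,0,t,\cdot)}$. By \ref{Z5}, every term with $-n<t$ has the law of $f$, and so does the limit.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:La}]
Let $U$ be a bounded open interval. The event $\{\Lambda\cap U\ne\varnothing\}$ is measurable, since it says that a monotone function has a jump in $U$. By \eqref{cov} it is invariant under time shifts, so its probability is $0$ or $1$. By \eqref{cov} again, this probability depends only on the length of $U$. If it is $0$ for one $U$, cover $\R$ by countably many translates of $U$ to see that $\Lambda$ is almost surely empty. Otherwise $\Lambda$ almost surely meets every interval with rational endpoints.
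\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1f1s}]
Part (a). By Theorem \ref{th:bus}(g) and Lemma \ref{lm:F}, $u^\lambda$ has the stated property. For any such $u$, apply Theorem \ref{th:lim}(a) to $\nu_n=u(r_n,\cdot)$, for which $u_n=u$.

Part (b). By \eqref{cov}, $f_\lambda\circ\theta_t=u^\lambda(t,\cdot)/u^\lambda(t,0)$ almost surely. Together with Theorem \ref{th:bus}(d) and (g), this shows that $f_\lambda$ has the stated properties. Let $f$ have them too. The integral in \eqref{slope} for $(-n,f\circ\theta_{-n})$ has the same law as that for $(-n,f)$, so it tends to $0$ in probability. Along a deterministic subsequence, it tends to $0$ almost surely for all rational $\delta$. Along that subsequence $(-n,f\circ\theta_{-n})$ has slope $\lambda$. Its normalized solution at time $0$ is $f$, so $f=f_\lambda$ by Theorem \ref{th:lim}(a).

Part (c). By Theorem \ref{th:bus}(a) and (d), the process $t\mapsto(f_{\lambda_i}\circ\theta_t)_{i\le k}$ is adapted, and each component evolves by the normalized SHE. It is stationary and is a factor of the noise, which is ergodic under each $\theta_t$ with $t\ne0$. The marginals are given by Theorem \ref{th:bus}(c).
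\end{proof}

This completes the proof of the 1F1S principle.

\begin{remark}[Shape theorems]\label{rk:shape}
In \eqref{shape} one can take $m(s,t)=\gamma(t-s)$ for a constant $\gamma$. To see this, let $a(n)=m(0,n)$ for $n\in\mathbb N$. By construction, $m(s,t)=a(\lfloor t\rfloor-\lceil s\rceil)$ when $t-s>8$, and $m$ is bounded when $t-s\le8$. By \ref{Z1}, $\Zb(n+n',0\vv\zero)$ is the mean of $\Zb(n+n',0\vv n,G)\Zb(n,G\vv\zero)$ over a centered Gaussian $G$ of variance at most $n$. So \eqref{shape} gives
\[
|a(n+n')-a(n)-a(n')|\le C(n+n')^{2/3}.
\]
Hence $\lim_j2^{-j}a(2^jn)$ exists, is within $Cn^{2/3}$ of $a(n)$, and is additive in $n$. It therefore equals $\gamma n$ for some $\gamma$. The one-point limit of \cite{ACQ}, $t^{-1}\log Z(t,0\vv\zero)\to-1/24$ in probability, identifies $\gamma=-1/24$. Thus Proposition \ref{pr:shape} and Lemma \ref{lm:growth} contain \cite[Theorems 3.8 and 3.12]{JRS}.
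\end{remark}

\section{Ergodic solutions}\label{sec:erg}

Let $\cU=\bigcup_\lambda\cU_\lambda$, and write $\lambda(h)=\lambda$ for $h\in\cU_\lambda$. By Proposition \ref{pr:cpt}(c) and Lemma \ref{lm:order}(a), each set $\{h\in\cU:|\lambda(h)|\le K\}$ is compact in $\mathcal C(\R^2)$, and $\lambda(\cdot)$ is continuous on it. For an eternal solution $u$, let $Q_p^u$ be the polymer measure under which $X_r$ has density $Z(p\vv r,z)u(r,z)/u(p)$.

\begin{lemma}\label{lm:mix}
Almost surely, every normalized eternal solution has the form $u=\int h\,\Pi(dh)$ for a probability measure $\Pi$ on $\cU$.
\end{lemma}

\begin{proof}
Let $h_{n,z}(t,y)=Z(t\vee(1-n),y\vv{-n},z)/Z(\zero\vv{-n},z)$, and let $\Pi_n$ be the law of $h_{n,X_{-n}}$ under $Q^u_\zero$. Then $u(t,y)=\int h(t,y)\,\Pi_n(dh)$ for $t\ge1-n$. For $K\in\mathbb N$, \ref{Z2} and Theorem \ref{th:lim}(a) give
\[
\limsup_{n\to\infty}Q^u_\zero\{\pm V_{-n}\ge K\}\le\lim_{n\to\infty}\frac{u(0,\pm1)}{h_{n,\pm Kn}(0,\pm1)}=\frac{u(0,\pm1)}{u^{\pm K}(0,\pm1)} .
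\]
The variable $\log u^{\pm K}(0,\pm1)$ increases in $K$ and is normal with mean $K$ and variance $1$. So it tends to $\infty$ almost surely, and the laws of $V_{-n}$ are tight.

By Proposition \ref{pr:cpt}(a), the set $\{h_{n,z}:n\ge1,\,|z|\le Kn\}$ is precompact, and its limit points as $n\to\infty$ lie in $\cU$. So $\Pi_n$ has a weak limit point $\Pi$, which is carried by $\cU$. By Fatou's lemma, $w=u-\int h\,\Pi(dh)\ge0$. The function $w$ satisfies \eqref{eternal}, and $w(\zero)=0$. Hence $w$ vanishes almost everywhere on each line of negative time, and so it vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:erg}]
Start the normalized SHE at time $-n$ from a sample of $P$ that is independent of the noise, and let $g_k$ be its state at integer time $k\ge-n$. By invariance of $P$, the joint laws of $(g_k)_{k\ge-n}$ and of $Z$ restricted to times in $[-n,\infty)$ are consistent in $n$. Kolmogorov's theorem gives a pair $(Z,(g_k)_{k\in\mathbb Z})$ that is stationary under integer time shifts. Let $u$ be the normalized eternal solution with $u(k,\cdot)$ proportional to $g_k$, and write $u=\int h\,\Pi(dh)$.

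The measure $Q^u_{(k,0)}$ is the mixture of the $Q^h_{(k,0)}$ with weights $h(k,0)\Pi(dh)/u(k,0)$. By \eqref{window}, the law of $V_r$ under it converges weakly, as $r\to-\infty$, to the law $\alpha_k$ of $\lambda(h)$ under these weights. As a limit defined from $Z$ and $(g_j)$ alone, $(\alpha_k)$ is a stationary sequence.

Fix $a\ge0$. If $\alpha_0([-a,a])=1$, then $\alpha_k([-a,a])=1$ for all $k$. Otherwise $\Pi\{a'\le|\lambda(h)|\le K\}>0$ for some $a'>a$ and some $K$, and Lemma \ref{lm:growth} gives
\[
\alpha_k([-a,a])\le\frac{\int_{|\lambda(h)|\le a}h(k,0)\,\Pi(dh)}{\int_{a'\le|\lambda(h)|\le K}h(k,0)\,\Pi(dh)}\le e^{(a^2-a'^2)k/2+o(k)}\longrightarrow0\qquad\text{as }k\to\infty .
\]
So the stationary sequence $\alpha_k([-a,a])$ has a limit in $\{0,1\}$, and hence $\alpha_0([-a,a])\in\{0,1\}$ almost surely. Applying this to all rational $a$ shows that $\alpha_0$ is carried by $\{-\lambda_*,\lambda_*\}$ for a finite random $\lambda_*\ge0$.

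Let $\lambda_-\le\lambda_+$ be the least and greatest points of the support of $\alpha_0$. By Lemma \ref{lm:growth}, for every $t$ we have $y^{-1}\log u(t,y)\to\lambda_\pm$ as $y\to\pm\infty$. Thus $\lambda_\pm$ are conserved by the stationary Markov process, and by ergodicity they are deterministic. If $\lambda_-=\lambda_+=\lambda$, then almost surely $\lambda\notin\Lambda$ and $u=u^\lambda$, so $P$ is the law of $e^{B(y)+\lambda y}$. Otherwise $-\lambda_-=\lambda_+>0$, which is the second alternative.
\end{proof}

\end{document}
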